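# Weak Solutions for Non-Simple Elastic Surfaces without a Lower Bound on the Area Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract** We study elastic surfaces in $\mathbb R^3$ whose stored energy depends on the first and second gradients of the deformation and blows up as the local area ratio $J$ tends to zero. Minimizers are known to satisfy the weak Euler–Lagrange equations when the energy dominates $|\nabla^2 f|^p+J^{-q}$ with $p>2$ and $q\ge 2p/(p-2)$. We prove that they also do so under slow blow-up, such as $-\log J$ or $J^{-q}$ with $q<1$, for every $p>1$, even though $J$ can vanish at a minimizer. We also weaken the known fast-growth hypothesis to an integral condition. Finally, we show that weak solutions can fail to exist when $p/(p-2)\le q<2p/(p-2)$, a range containing the Mooney–Rivlin membrane for $p\ge4$.

**Key Words** Nonlinear elasticity, elastic surfaces, second gradient, Euler–Lagrange equation, cross-cap

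**Mathematics Subject Classification** 74B20, 74K15, 35D30, 49K20

## 1. Introduction

A thin sheet undergoing large stretching and bending can be modeled as a non-simple elastic surface [13]. This is a two-dimensional body whose stored energy $\Psi$ depends on $F=\nabla f$ and $G=\nabla^2f$. Let $\lambda_1\ge\lambda_2$ be the principal stretches and $J=\lambda_1\lambda_2$ the area ratio. Resistance to total compression is expressed by

$$\Psi\to\infty\quad\text{as }J\to0. \tag{1.1}$$

Two standard membrane energies with this property are the compressible neo-Hookean and the incompressible Mooney–Rivlin energies,

$$W_c=c_1(\lambda_1^2+\lambda_2^2-2-2\log J)+c_2(J-1)^2, \tag{1.2}$$

$$W_m=c_1(\lambda_1^2+\lambda_2^2+J^{-2}-3)+c_2(J^2+\lambda_1^{-2}+\lambda_2^{-2}-3), \tag{1.3}$$

with $c_1,c_2>0$. Because of (1.1), an arbitrarily small variation of a minimizer may have infinite energy, so it is not clear that minimizers are equilibria.

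Healey [6, Theorem 3.4] proved that they are, provided that $\Psi\ge c(|G|^p+J^{-q})$ with $p>2$ and $q\ge2p/(p-2)$. Following Healey and Krömer [9], he showed that $J$ is then bounded away from zero. This hypothesis excludes both (1.2) and (1.3), as well as quadratic second-gradient energies. The existence of weak solutions under slower blow-up is posed as an open question in [6, Section 4], with (1.3) as the example.

Later work on related surface models gives energy minimizers [7], [10] and branches of classical solutions emanating from an unloaded state [8]. Below the exponent of [9], injectivity and the size of $\{J=0\}$ for bulk deformations of finite energy are studied in [3], [11]. Variations by composition, as in [1], lead to different forms of the equilibrium equations. To our knowledge, the growth condition of [6] has not previously been relaxed for the full weak form.

For the model $\Psi=|G|^p+J^{-q}$ with $p>2$, our results give the following picture.

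| Range of $q$ | Conclusion |
|---|---|
| $0<q<1$ | All minimizers are weak solutions, although $J$ may vanish (Theorems 3.5, 4.3) |
| $1\le q<p/(p-2)$ | Not decided here |
| $p/(p-2)\le q<2p/(p-2)$ | Weak solutions can fail to exist (Theorem 4.3) |
| $q\ge2p/(p-2)$ | All minimizers are weak solutions and $\min J>0$ ([6], extended in Theorem 3.5) |

The existence result in the first row holds for every $p>1$ and covers $\kappa|G|^2+W_c$. Its proof averages the minimality inequality over a three-parameter family of variations, using a heavy-tailed measure for which the mean of $J^{-q}$ is explicit. Averaging over translations to avoid a singular set is a classical device, cf. [5], and the integral formula we need is known from the sharp Hardy–Littlewood–Sobolev inequality [12]. Their use in deriving a first variation appears to be new.

The paper is arranged as follows. Section 2 contains the hypotheses. Section 3 leads to the main result, Theorem 3.5, which contains the existence theorem of [6]. Section 4 gives the counterexamples, and Section 5 discusses what remains open.

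## 2. Problem Formulation

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and let $p>1$. For $F\in\mathbb R^{3\times2}$ with columns $F_1,F_2$, we have $J=|F_1\times F_2|$. Put $L^+=\{F:J>0\}$. The variable $G$ ranges over tensors $G_{i\alpha\beta}$ symmetric in $\alpha,\beta$. We write $\mathcal D(G)$ for the list of $2\times2$ minors of $G$, regarded as a $6\times2$ matrix. The stored energy $\Psi(G,F)$ is defined for $F\in L^+$ and satisfies two basic hypotheses.

**H1)** $\Psi(G,F)\ge c|G|^p+m(J)$, where $c>0$ and $m:(0,\infty)\to[0,\infty)$ is nonincreasing with $m(0+)=\infty$.

**H2)** $\Psi(G,F)=\Phi(G,\mathcal D(G),F)$, where $\Phi$ is $C^1$ and is convex in its first two arguments jointly. If $p\le2$, then $\Phi$ does not depend on $\mathcal D(G)$.

We impose one of two further conditions. To state the first, let

$$\Lambda(s,r)=\omega(r)(1+s^p)\ \text{ if }p>2,\qquad \Lambda(s,r)=C(1+s^p+r^k)\ \text{ if }p\le2.$$

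Here $\omega$ is any finite nondecreasing function and $1\le k<\infty$, with $k\le2p/(2-p)$ if $p<2$. By Sobolev embedding, $\Lambda(|\nabla^2f|+|\nabla^2\varphi|,|\nabla f|+|\nabla\varphi|)$ is integrable whenever $f,\varphi\in W^{2,p}$.

**H3a) Slow blow-up.** $\Psi=\Psi_0(G,F)+h(J)$, where:

(i) $h\in C^1(0,\infty)$, $h\ge0$, $h'<0$, and $t^{1+q}h'(t)$ is nonincreasing for some $q\in(0,1)$;

(ii) $\Psi_0$ is $C^1$ for all $X=(G,F)$, including those with $J=0$, and $|\Psi_0(X)|\le\Lambda(|G|,|F|)$. Moreover, for some $\gamma\in(1,2]$, all $Y=(H,A)$ and $0\le t\le1$,

$$|\Psi_0(X+tY)-\Psi_0(X)-tD\Psi_0(X)\cdot Y|\le t^\gamma\Lambda(|G|+|H|,|F|+|A|). \tag{2.1}$$

**H3b) Fast blow-up.** $p>2$ and

$$\int_0^1t\,m(t)^{1-2/p}\,dt=\infty. \tag{2.2}$$

Moreover, on each set $\{J\ge\eta>0,\ |F|\le R\}$ we have $\Psi+|\Psi_F|\le C_{\eta,R}(1+|G|^p)$ and $|\Psi_G|\le C_{\eta,R}(1+|G|^{p-1})$.

**Remark 2.1.** The hypotheses of [6] are (H1), (H2) and (H3b) with $m=ct^{-q}$. For such $m$, (2.2) says that $q\ge2p/(p-2)$. Condition (2.2) also admits $m=t^{-2p/(p-2)}|\log t|^{-s}$ near $0$, for $0<s\le p/(p-2)$.

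**Remark 2.2.** Condition (H3a)(i) is really a condition near $J=0$. Suppose that $h_1\in C^2(0,\infty)$ has $h_1'<0$ near $0$ and

$$\limsup_{t\to0}\,t h_1''(t)/|h_1'(t)|<2 .$$

Let $h=h_1+\text{const}$ on a small interval $(0,t_0]$, continued in a $C^1$ manner by a multiple of $t^{-q}$. Then (i) holds for $q$ close to $1$. The difference $(h_1-h)(J)$ is constant near $J=0$ and has a locally Lipschitz derivative in $F$. It can therefore be included in $\Psi_0$, subject to the growth restriction when $p\le2$. This covers $t^{-q}$ with $q<1$, $-\log t$, $(\log t)^2$ and iterated logarithms. Since $|G|^p$ satisfies (2.1) with $\gamma=\min\{p,2\}$, the energy $\kappa|G|^p+W_c$ satisfies (H1), (H2) and (H3a) for all $\kappa>0$ and $p\ge2$.

Boundary conditions are encoded by a closed subspace $V\subset W^{2,p}(\Omega)$ that contains $C_c^\infty(\Omega)$ and no nonzero affine function. This includes clamping on a boundary portion of positive length and pinning on all of $\partial\Omega$. The usual compactness argument gives

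$$\|u\|_{W^{2,p}}\le C\|\nabla^2u\|_{L^p}\quad\text{for }u\in V. \tag{2.3}$$

Dead loads are represented by a bounded linear functional $\ell$ on $W^{2,p}(\Omega,\mathbb R^3)$, which includes all loads considered in [6]. Given $f_o\in W^{2,p}(\Omega,\mathbb R^3)$, we minimize

$$E[f]=\int_\Omega\Psi(\nabla^2f,\nabla f)\,dx-\ell[f]$$

over $\mathcal A=\{f:f-f_o\in V^3,\ J>0\text{ a.e.}\}$. We assume that $f_o\in\mathcal A$ and $E[f_o]<\infty$. A *local minimizer* is an $f\in\mathcal A$ of finite energy that minimizes $E$ in a $W^{2,p}$-neighborhood of itself in $\mathcal A$.

We call $f\in\mathcal A$ a *weak solution* if $E[f]<\infty$ and, for every $\varphi\in V^3$, both terms of the integrand below are integrable and

$$\int_\Omega\big[\Psi_G(\nabla^2f,\nabla f)\cdot\nabla^2\varphi+\Psi_F(\nabla^2f,\nabla f)\cdot\nabla\varphi\big]\,dx=\ell[\varphi]. \tag{2.4}$$

In particular, a weak solution has $\Psi_F\in L^1_{\rm loc}(\Omega)$.

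## 3. Energy Minima and Weak Solutions

Hypotheses (H1) and (H2) are in force throughout this section. The existence of minimizers follows by the standard argument of [2], [6].

**Proposition 3.1.** *$E$ attains its minimum on $\mathcal A$.*

**Proof.** By (H1) and (2.3), a minimizing sequence is bounded in $W^{2,p}$. Along a subsequence, $f_j\rightharpoonup f$ and $\nabla f_j\to\nabla f$ a.e., with $f-f_o\in V^3$. The integrals $\int m(J(\nabla f_j))\,dx$ are bounded, so Fatou's lemma gives $J(\nabla f)>0$ a.e.

Let $Z_j=(\nabla^2f_j,\mathcal D(\nabla^2f_j))$, omitting the minors if $p\le2$, and define $Z$ from $f$ in the same way. The $2\times2$ minors of gradients are weakly continuous from $W^{1,p}$ to $L^{p/2}$ when $p>2$ [2]. Hence $Z_j\rightharpoonup Z$ in $L^1$.

By Egorov's theorem there are sets $K$, with $|\Omega\setminus K|$ arbitrarily small, on which $\nabla f_j\to\nabla f$ uniformly and $Z$, $\nabla f$, $1/J$ are bounded. Convexity and $\Psi\ge0$ give

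$$\int_\Omega\Psi(\nabla^2f_j,\nabla f_j)\,dx\ge\int_K\big[\Phi(Z,\nabla f_j)+\Phi_Z(Z,\nabla f_j)\cdot(Z_j-Z)\big]\,dx.$$

The right side tends to $\int_K\Psi(\nabla^2f,\nabla f)\,dx$. Letting $K$ exhaust $\Omega$ completes the proof. □

For fast blow-up we refine the argument of [9], using the summability of the local energies in place of a single Hölder bound.

**Lemma 3.2.** *Under (H3b), every $f\in\mathcal A$ of finite energy satisfies $\min_{\bar\Omega}J>0$.*

**Proof.** Put $\alpha=1-2/p$. We have $J\in W^{1,p}(\Omega)\cap C(\bar\Omega)$. Suppose that $J(x_0)=0$, and take an open circular sector $S\subset\Omega$ with vertex $x_0$ and radius $r_0$. Define

$$r_k=2^{-k}r_0,\qquad S_k=S\cap\{r_{k+1}<|x-x_0|<r_k\},\qquad M_k=\sup_{S\cap B_{r_k}(x_0)}J.$$

Then $M_k>0$ and $M_k\searrow0$. The sets $S_k$ are similar, so Morrey's inequality gives $\operatorname{osc}_{S_k}J\le Cr_k^\alpha\|\nabla J\|_{L^p(S_k)}$. Summing these bounds,

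$$M_kr_k^{-\alpha}\le C\sum_{j\ge k}2^{-(j-k)\alpha}\|\nabla J\|_{L^p(S_j)}.$$

By Young's convolution inequality, $\sum_k(M_kr_k^{-\alpha})^p<\infty$. Also $\sum_kr_k^2m(M_k)\le C\int_\Omega m(J)\,dx<\infty$. Hölder's inequality now yields

$$\int_0^{M_0}t\,m(t)^\alpha dt\le\sum_kM_k^2\,m(M_{k+1})^\alpha\le\Big(\sum_k(M_kr_k^{-\alpha})^p\Big)^{2/p}\Big(\sum_kr_k^2m(M_{k+1})\Big)^\alpha<\infty,$$

contradicting (2.2). □

We turn to slow blow-up, where no such lower bound is available. If (H3a)(i) holds for some $q$, then it holds for every larger $q<1$. We may therefore assume that

$$\sigma:=2-q\in(1,\gamma). \tag{3.1}$$

For $t>0$, let $\nu_t$ be the probability measure on $\mathbb R^3$ with density $c_\sigma t^\sigma(t^2+|z|^2)^{-(3+\sigma)/2}$. Since this density is at most $c_\sigma t^\sigma|z|^{-3-\sigma}$, (3.1) gives

$$\nu_t(\{|z|>1\})+\int_{|z|\le1}|z|^\gamma\,d\nu_t\le Ct^\sigma. \tag{3.2}$$

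**Lemma 3.3.** *Let $y,w\in\mathbb R^3$ be orthogonal and not both zero. Then*

$$\int_{\mathbb R^3}|y+w\times z|^{-q}\,d\nu_t(z)=(|y|^2+t^2|w|^2)^{-q/2}.$$

**Proof.** We may assume that $w\ne0$. Integrating out the component of $z$ along $w$, we find that the image of $\nu_t$ under $z\mapsto w\times z$ is the measure on the plane $w^\perp$ with density

$$\frac{\sigma}{2\pi}s^\sigma(s^2+|\zeta|^2)^{-1-\sigma/2},\qquad s=t|w|.$$

By scaling and symmetry, it suffices to prove the following identity, cf. [12]:

$$\frac\sigma{2\pi}\int_{\mathbb R^2}|y-\zeta|^{-q}(1+|\zeta|^2)^{-1-\sigma/2}\,d\zeta=(1+|y|^2)^{-q/2}. \tag{3.3}$$

Inverse stereographic projection $P:\mathbb R^2\to S^2$ has area element $4(1+|\zeta|^2)^{-2}d\zeta$ and satisfies

$$|P(y)-P(\zeta)|=2|y-\zeta|(1+|y|^2)^{-1/2}(1+|\zeta|^2)^{-1/2}.$$

The integral of $|P(y)-\cdot\,|^{-q}$ over $S^2$ does not depend on $y$. As $q/2-2=-1-\sigma/2$, this proves (3.3) up to a constant factor. At $y=0$ the left side of (3.3) equals $\big[r^\sigma(1+r^2)^{-\sigma/2}\big]_0^\infty=1$, so the factor is $1$. □

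Now let $f$ be a local minimizer, write $F=\nabla f$, and fix a scalar function $\psi\in V$. We consider the variations $f+a\psi$ with $a\in\mathbb R^3$. Define, a.e. in $\Omega$,

$$n=\frac{F_1\times F_2}{J},\qquad w=\frac{\psi_{,2}F_1-\psi_{,1}F_2}{J},\qquad \mu=-\frac{Jh'(J)}{q}>0.$$

Then $w\cdot n=0$. Expanding the cross product gives the exact formula

$$J(F+a\otimes\nabla\psi)=J\,|n+w\times a|. \tag{3.4}$$

By (H3a)(i), $h'(\tau)\le h'(J)(J/\tau)^{1+q}$ for $\tau\ge J$, and the reverse inequality holds for $\tau\le J$. Integration gives

$$h(s)-h(J)\le\mu\,[(J/s)^q-1]\qquad\text{for all }s>0. \tag{3.5}$$

Letting $s\to\infty$ shows that $\mu\le h(J)$, so $\mu\in L^1(\Omega)$.

The regular part of the energy is

$$R(a)=\int_\Omega\Psi_0(\nabla^2f+a\otimes\nabla^2\psi,\ F+a\otimes\nabla\psi)\,dx-\ell[f+a\psi].$$

Taking $t=1$ in (2.1) gives $|D\Psi_0(X)\cdot Y|\le3\Lambda(|G|+|H|,|F|+|A|)$. Thus the contributions of $\Psi_0$ to both terms in (2.4) are integrable, and we may define $L\in\mathbb R^3$ by

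$$L\cdot a=\int_\Omega D\Psi_0(\nabla^2f,F)\cdot(a\otimes\nabla^2\psi,\ a\otimes\nabla\psi)\,dx-\ell[a\psi].$$

By (2.1) again,

$$R(a)-R(0)\le L\cdot a+C|a|^\gamma\qquad\text{for }|a|\le2. \tag{3.6}$$

**Lemma 3.4.** *Assume (H3a). Then $\mu|w|\in L^1(\Omega)$, and*

$$L\cdot e=q\int_\Omega\mu\;n\cdot(w\times e)\,dx\qquad\text{for all }e\in\mathbb R^3. \tag{3.7}$$

**Proof.** Both assertions are homogeneous in $\psi$. We may thus assume that $f+a\psi$ lies in the neighborhood of minimality whenever $|a|\le2$. Minimality and (3.4)–(3.6) give

$$0\le L\cdot a+C|a|^\gamma+\int_\Omega\mu\,\big[|n+w\times a|^{-q}-1\big]\,dx\qquad\text{for }|a|\le2. \tag{3.8}$$

If $f+a\psi\notin\mathcal A$, the last integral is $+\infty$, so (3.8) holds in that case as well.

Fix $|e|\le1$ and $0<t\le1$. Put $a=te+z$ in (3.8) and integrate over $\{|z|\le1\}$ with respect to $\nu_t$. The term $L\cdot z$ integrates to zero by symmetry. By (3.2) and (3.1), the first two terms contribute $tL\cdot e+O(t^\sigma)$. The constant $-1$ contributes $-\int_\Omega\mu\,dx+O(t^\sigma)$.

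The remaining term is nonnegative, so we may enlarge its domain of integration to all $z\in\mathbb R^3$. Tonelli's theorem and Lemma 3.3, with $y=n+t\,w\times e$, then give

$$\int_\Omega\mu\,(1-K_t)\,dx\le tL\cdot e+Ct^\sigma,\qquad K_t:=\big(|n+t\,w\times e|^2+t^2|w|^2\big)^{-q/2}. \tag{3.9}$$

First take $e=0$. Then $1-K_t\ge0$ everywhere, and $1-K_t\ge1-2^{-q/2}$ where $|w|>1/t$. Hence

$$\int_{\{|w|>s\}}\mu\,dx\le Cs^{-\sigma}\qquad\text{for }s\ge1. \tag{3.10}$$

Since $\sigma>1$ and $\mu\in L^1$, integration in $s$ shows that $\mu|w|\in L^1(\Omega)$.

Now let $|e|\le1$ be arbitrary. From $1\le|n+t\,w\times e|+t|w|$ we see that the vector $(n+t\,w\times e,\ t|w|)\in\mathbb R^4$ has length at least $1/\sqrt2$. Its $t$-derivative has length at most $\sqrt2|w|$. Therefore $|1-K_t|\le Ct|w|$. Moreover, $(1-K_t)/t\to q\,n\cdot(w\times e)$ a.e. as $t\to0$. Dividing (3.9) by $t$ and using dominated convergence, we obtain

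$$q\int_\Omega\mu\;n\cdot(w\times e)\,dx\le L\cdot e.$$

Replacing $e$ by $-e$ gives (3.7). □

We can now prove the main result.

**Theorem 3.5.** *Assume (H1), (H2), and either (H3a) or (H3b). Then $E$ has a minimizer on $\mathcal A$, and every local minimizer is a weak solution: it satisfies (2.4) for all $\varphi\in V^3$.*

**Proof.** A minimizer exists by Proposition 3.1. Let $f$ be any local minimizer.

Assume (H3a). Differentiating (3.4) pointwise at $a=0$ gives

$$\frac{\partial h(J)}{\partial F}\cdot(e\otimes\nabla\psi)=Jh'(J)\,n\cdot(w\times e)=-q\mu\;n\cdot(w\times e).$$

By Lemma 3.4 this function is integrable, and (3.7) is exactly (2.4) for $\varphi=e\psi$. Every $\varphi\in V^3$ is a sum of three such fields.

Assume (H3b). Here we finish as in [6]. By Lemma 3.2 and the embedding $W^{2,p}\subset C^1(\bar\Omega)$, the gradients $\nabla f+t\nabla\varphi$ stay in a compact subset of $L^+$ for small $|t|$. The $t$-derivative of the energy density is then bounded by $C(1+|\nabla^2f|^p+|\nabla^2\varphi|^p)$. Differentiation under the integral sign gives (2.4). □

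**Remark 3.6.** Estimate (3.10) is a quantitative substitute for a lower bound on $J$. Let $p>2$, $\gamma=2$ and $h=t^{-q}$ with $q<1$, and let $K\subset\Omega$ be compact. Choose $\psi$ equal to $x_1$, and then to $x_2$, on $K$. At each point of $K$, one of the two fields satisfies $|w|\ge1/(\sqrt2\lambda_2)$. Since $\mu=J^{-q}\ge c\lambda_2^{-q}$, (3.10) gives

$$|K\cap\{\lambda_2<t\}|\le Ct^2.$$

As $\lambda_2\in C^{0,1-2/p}$, the set $\{J=0\}\cap\Omega$ has Hausdorff dimension at most $4/p$.

## 4. Nonexistence at Intermediate Rates

In this section $p>2$, the boundary is clamped, so that $V=W^{2,p}_0(\Omega)$, and

$$\Psi=\kappa|G|^p+W(F),\qquad\kappa>0.$$

Here either $W=J^{-q}$ with $q>0$, or $W=W_m$ and $q=2$. Hypotheses (H1), (H2) and the upper bounds in (H3b) hold. On bounded sets of matrices $F$, direct calculation gives

$$0\le W\le CJ^{-q},\qquad |W_F|\ge|\partial W/\partial\lambda_2|\ge c\lambda_2^{-q-1}\ \text{ for small }\lambda_2. \tag{4.1}$$

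The load is $\ell[f]=\int_\Omega b\cdot f\,dx$ with $b\in C_c^\infty(\Omega,\mathbb R^3)$.

We first show that the equation itself forces nondegeneracy well below the exponent of [9]. The proof uses the standard comparison method of elliptic regularity, cf. [4].

**Lemma 4.1.** *If $q\ge p/(p-2)$, every weak solution satisfies $J>0$ everywhere in $\Omega$.*

**Proof.** Write $S(G)=|G|^{p-2}G$. Expressing $b$ as an $x_1$-derivative, we may write (2.4) as

$$\int_\Omega\big[S(\nabla^2f)\cdot\nabla^2\varphi+T\cdot\nabla\varphi\big]\,dx=0,\qquad T\in L^1_{\rm loc}(\Omega). \tag{4.2}$$

Fix $B_{R_0}=B_{R_0}(x_0)\Subset\Omega$. For $R\le R_0$, let $u$ minimize $\int_{B_R}|\nabla^2u|^p\,dx$ in $f+W_0^{2,p}(B_R,\mathbb R^3)$. We claim that

$$\int_{B_r}|\nabla^2u|^p\,dx\le C\frac rR\int_{B_R}|\nabla^2u|^p\,dx\qquad\text{for }r\le R. \tag{4.3}$$

To prove this, rescale to $R=1$ and subtract an affine map so that $\|u\|_{W^{2,p}(B_1)}\le C\|\nabla^2u\|_{L^p(B_1)}$. For $0<|\xi|<1/4$, put

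$$d=\frac{u(\cdot+\xi)-u}{|\xi|},\qquad\rho=\big(|\nabla^2u(\cdot+\xi)|+|\nabla^2u|\big)^{p-2}.$$

Take a cutoff $\eta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and test the equations for $u(\cdot+\xi)$ and $u$ with $\eta^4d$. We use

$$(S(G)-S(G'))\cdot(G-G')\ge c(|G|+|G'|)^{p-2}|G-G'|^2, \tag{4.4}$$

the bound $|S(G)-S(G')|\le C(|G|+|G'|)^{p-2}|G-G'|$, and

$$|\nabla^2(\eta^4d)-\eta^4\nabla^2d|\le C\eta^2(|\nabla d|+|d|).$$

The inequalities of Young and Hölder then give

$$\int\eta^4\rho\,|\nabla^2d|^2dx\le C\int_{B_{3/4}}\rho\,(|\nabla d|+|d|)^2dx\le C\int_{B_1}|\nabla^2u|^pdx.$$

Up to a constant, the left side controls the squared $L^2(B_{1/2})$ norm of the difference quotient of $U=|\nabla^2u|^{(p-2)/2}\nabla^2u$. Hence $U\in W^{1,2}(B_{1/2})\subset L^4(B_{1/2})$, with $\|U\|_{L^4(B_{1/2})}^2\le C\int_{B_1}|\nabla^2u|^pdx$. Since $|U|^2=|\nabla^2u|^p$, the Cauchy–Schwarz inequality gives (4.3) for $r\le1/2$. For larger $r$ it is trivial.

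Next, test (4.2) and the equation for $u$ with $f-u$. By (4.4) and Morrey's inequality,

$$c\|\nabla^2(f-u)\|_{L^p(B_R)}^p\le\|T\|_{L^1(B_{R_0})}\|\nabla(f-u)\|_{L^\infty(B_R)}\le CR^{1-2/p}\|\nabla^2(f-u)\|_{L^p(B_R)}.$$

Thus $\|\nabla^2(f-u)\|_{L^p(B_R)}^p\le CR^\theta$, where $\theta=(p-2)/(p-1)<1$. By (4.3) and the minimality of $u$, the function $I(r)=\int_{B_r}|\nabla^2f|^pdx$ satisfies

$$I(r)\le C(r/R)I(R)+CR^\theta\qquad\text{for }r\le R\le R_0.$$

Choose $\tau\in(0,1)$ with $C\tau\le\tau^\theta/2$ and iterate with $r=\tau R$. This gives $I(r)\le Cr^\theta$. Since $(p-2+\theta)/p=\theta$, Morrey's inequality yields

$$|\nabla f(x)-\nabla f(x_0)|\le C|x-x_0|^\theta\quad\text{near }x_0.$$

Suppose that $J(x_0)=0$. Singular values are Lipschitz functions of $F$, so $\lambda_2(x)\le C|x-x_0|^\theta$. By (4.1),

$$|W_F(\nabla f(x))|\ge c|x-x_0|^{-\theta(q+1)}\quad\text{a.e. near }x_0.$$

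The assumption $q\ge p/(p-2)$ is equivalent to $\theta(q+1)\ge2$. Hence $W_F\notin L^1_{\rm loc}$, a contradiction. □

On the other hand, topology can force $J$ to vanish. The next construction modifies Whitney's cross-cap [14] so that it has finite energy.

**Lemma 4.2.** *Let $q<2p/(p-2)$ and let $B$ be the unit disk. There are a map $g$, with $g-(x_1,x_2,0)\in W_0^{2,p}(B,\mathbb R^3)$ and $W(\nabla g)\in L^1(B)$, and a disk $D\Subset B$ with the following property. If $f\in C^1(\bar D,\mathbb R^3)$ and $\nabla f$ is sufficiently close to $\nabla g$ on $\partial D$, then $J(\nabla f)$ vanishes at some point of $D$.*

**Proof.** Put $\chi=4(1-|x|^2)^2$ and $k_0=(x_2(1-\chi),\ \chi)$. Then

$$\partial_2k_0=\big(1-\chi+16x_2^2(1-|x|^2),\ -16x_2(1-|x|^2)\big).$$

In $\bar B$, this field vanishes only at $x_\pm=(\pm1/\sqrt2,0)$. Its derivatives there are the invertible matrices $A_\pm=\operatorname{diag}(\pm4\sqrt2,-8)$. Write $y=x-x_\pm$. Choose $\delta<1/4$ so small that $y\cdot A_\pm^{-1}\partial_2k_0\ge\frac34|y|^2$ for $|y|\le\delta$.

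Choose $\beta$ with $1-2/p<\beta<\min\{1,2/q\}$, and a smooth cutoff $\zeta\ge0$ that equals $1$ near $0$ and is supported in $[0,\delta)$. Define

$$k=k_0+\varepsilon\,\zeta(|y|)\,|y|^{\beta-1}y_2\,A_\pm y\quad\text{on }B_\delta(x_\pm),$$

with $k=k_0$ elsewhere, and let $g=(x_1,k)$. Then $g\in W^{2,p}$ because $(1-\beta)p<2$, and $g$ has the required boundary values. We compute

$$y\cdot\partial_2\big(\zeta|y|^{\beta-1}y_2\,y\big)=\zeta'|y|^\beta y_2^2+\zeta|y|^{\beta-1}(|y|^2+\beta y_2^2).$$

For small $\varepsilon>0$ it follows that

$$y\cdot A_\pm^{-1}\partial_2k\ge\tfrac12|y|^2+\varepsilon\zeta|y|^{1+\beta}\qquad\text{for }|y|\le\delta. \tag{4.5}$$

The columns of $\nabla g$ are $(1,\partial_1k)$ and $(0,\partial_2k)$, so $J(\nabla g)\ge|\partial_2k|$. Hence $J(\nabla g)$ is positive except at $x_\pm$, and is at least $c|y|^\beta$ near these points. Since $\beta q<2$, (4.1) gives $W(\nabla g)\in L^1$.

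Let $D=B_\delta(x_+)$. By (4.5), $\partial_2k$ has winding number $\pm1$ along $\partial D$. Shrinking $\partial_1k$ to zero preserves the rank, so the loop $\nabla g|_{\partial D}$ is homotopic in $L^+$ to

$$\vartheta\mapsto(e_1,\ \cos\vartheta\,e_2\pm\sin\vartheta\,e_3).$$

Gram–Schmidt orthonormalization maps $L^+$ continuously to $SO(3)$ and takes this loop to one full turn about $e_1$. That turn is the nontrivial element of $\pi_1(SO(3))=\mathbb Z_2$. Thus neither $\nabla g|_{\partial D}$ nor any nearby loop extends to a continuous map $\bar D\to L^+$. □

**Theorem 4.3.** *Let $p>2$ and $p/(p-2)\le q<2p/(p-2)$. For $W=W_m$ this means $p\ge4$.*

*(i) There are a disk and a datum $f_o$ of finite energy for which the unloaded clamped problem has a minimizer but no weak solution.*

*(ii) Let $\Omega=B$ and $f_o=(x_1,x_2,0)$. There is $b_0\in C_c^\infty(B,\mathbb R^3)$ such that, for all large $\kappa$ and $b=\kappa b_0$, minimizers exist and none of them is a weak solution.*

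*Moreover, for any $0<q<2p/(p-2)$, the load in (ii) can be chosen so that $J$ vanishes somewhere in $B$ for every minimizer.*

**Proof.** Minimizers exist by Proposition 3.1.

For (i), take $\Omega=D$ and $f_o=g$. Every $f\in\mathcal A$ has $\nabla f=\nabla g$ on $\partial D$, so $J$ vanishes somewhere in $D$ by Lemma 4.2. By Lemma 4.1, $f$ is not a weak solution.

For the other assertions, note that $C_c^\infty$ is dense in the dual of the reflexive space $W_0^{2,p}$. Given $\varepsilon>0$, we may therefore choose $b_0$ with

$$\Big|\int_B\big[b_0\cdot u-pS(\nabla^2g)\cdot\nabla^2u\big]\,dx\Big|\le\varepsilon\|\nabla^2u\|_{L^p}\qquad\text{for all }u\in W_0^{2,p}(B,\mathbb R^3).$$

Let $f$ be a minimizer and put $u=f-g$. We combine $E[f]\le E[g]$ and $W\ge0$ with the inequality $|G+H|^p\ge|G|^p+pS(G)\cdot H+c|H|^p$ to obtain

$$c\|\nabla^2u\|_{L^p}^p\le\varepsilon\|\nabla^2u\|_{L^p}+\kappa^{-1}\int_BW(\nabla g)\,dx.$$

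For small $\varepsilon$ and large $\kappa$, the map $f$ is thus as close to $g$ in $C^1(\bar B)$ as we wish. By Lemma 4.2, $J$ vanishes somewhere in $D$. This uses only $q<2p/(p-2)$, so the last assertion is proved. Lemma 4.1 then gives (ii). □

## 5. Concluding Remarks

Theorem 4.3 shows that both power thresholds in Theorem 3.5 are sharp, in the following senses. For fixed $p>2$, the condition $q\ge2p/(p-2)$ cannot be replaced by $q\ge q_0$ with a smaller $q_0$. Part (ii) shows this even for the nondegenerate boundary data used in [6]. At the other end, for every $q>1$ the choice $p=2q/(q-1)$ gives a problem with no weak solution. Hence no theorem valid for all $p$ can allow a slow exponent larger than $1$.

The question raised in [6] therefore has a two-sided answer. Condition (1.1) alone does not guarantee a weak solution, even for the Mooney–Rivlin membrane. Slow blow-up as in (H3a) does guarantee one. By the last assertion of Theorem 4.3, this cannot be proved by bounding $J$ away from zero.

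The threshold $q=1$ has a geometric meaning. The rank-one matrices have codimension two in $\mathbb R^{3\times2}$, so the stress $J^{-q-1}$ is locally integrable near them exactly when $q<1$. In bulk elasticity the singular matrices have codimension one, and our argument does not apply. Hypothesis (H3a) also requires $\Psi_0$ to extend regularly across $J=0$, which in general excludes bending terms that depend on the unit normal.

We have not decided the range $1\le q<p/(p-2)$ for $p>2$, nor the range $q\ge1$ for $p\le2$. In particular, the Mooney–Rivlin membrane with $p<4$ remains open. The exponent in Lemma 4.1 suggests that minimizers are weak solutions in these ranges, but we have no proof of this.
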